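\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\title{Dollard asymptotic dynamics and repulsive Coulomb scattering.
Elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Hs}{\mathcal H}
\newcommand{\R}{\mathbf R}
\newcommand{\id}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\slim}{\operatorname*{s-lim}}
\newcommand{\Pf}{\noindent{\bf Proof.}\ }
\newcommand{\Qed}{\hfill$\Box$\par\medskip}

\begin{document}
\maketitle

\begin{abstract}
Morchio and Strocchi proved that a reference dynamics admitting
M{\o}ller operators with stable range determines a unitary group, the
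asymptotic dynamics, and that in repulsive Coulomb scattering this
leads to free asymptotic fields. We give simpler proofs of both
statements. The first follows from a single identity between
distances. For the second, the original proof invokes the general
theorem of asymptotic completeness for long range $N$-body systems.
We replace it by a direct argument, valid for any number of particles,
which uses one decreasing energy and the Schwarz inequality. The only
property of the Hamiltonian taken from the literature is its
self-adjointness.
\end{abstract}

\section{Introduction}

Since the work of Dollard \cite{Do1,Do2}, scattering by long range
forces has been described by comparing the time evolution
$U(t)=e^{-iHt}$ with a reference dynamics $U_D(t)$, which in general
is not a group. This raises the question of how asymptotic states and
fields evolve in time.

The answer is the main theorem of Morchio and Strocchi
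\cite[Props.\,2.1, 2.2]{MS}. If the M{\o}ller operators $\Omega_\pm$
exist and their ranges are stable under $U(t)$, the increments
$U_D(t)^{-1}U_D(t+s)$ converge, for $t\to\pm\infty$, to strongly
continuous unitary {\em groups} $U_\pm(s)$, and
\begin{equation}
U(s)\,\Omega_\pm=\Omega_\pm\,U_\pm(s).
\end{equation}
For repulsive Coulomb forces they obtain $U_\pm=U_0$, the free
dynamics, and construct {\em free} asymptotic fields as limits of
Lehmann--Symanzik--Zimmermann (LSZ) type
\cite[Props.\,5.1, 5.2]{MS}. A recent perturbative development of
this picture is \cite{PU}.

The purpose of this note is to prove the general theorem and its
Coulomb realization, at full strength, by more elementary means.

In Section 2 the general theorem is read off from one identity,
eq.\,\eqref{dist}, a metric form of the usual computation of
intertwining relations. The proof in \cite{MS} is already short.
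The gain here is that its lemma on the convergence of adjoints, and
the separate checks of unitarity, group law and interpolation formula,
are no longer needed. The same identity covers adiabatic switching.

The larger saving is in Section 3. The treatment of the Coulomb case
in \cite{MS} has three ingredients: Dollard's existence theorem; a
virial argument with cutoffs, which excludes bound clusters; and
asymptotic completeness for general long range $N$-body systems, in
the form of \cite[Thm.\,6.15.1]{DG}. The last is a deep theorem, due
to Derezi\'nski \cite{De} (see also \cite{SS,HS}), whose proofs rest
on the Mourre estimate, on propagation estimates and on an analysis of
all cluster decompositions. We use none of the three. Existence and
completeness both come from one differentiation formula,
eq.\,\eqref{der}, and the absence of bound states is a corollary.

Our tools have a long history. That repulsion simplifies the $N$-body
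problem was shown by Lavine \cite{La}, who proved completeness for
repulsive short range forces. The comparison dynamics in position
space is that of Yafaev \cite{Ya}; see also \cite{DG2}. The decreasing
energy is a form of the pseudo-conformal law of Ginibre and Velo
\cite{GV}, used for repulsive Coulomb forces in kinetic theory in
\cite{IR,Pe}. The closest earlier argument is that of Tsutsumi and
Yajima \cite{TY}, who obtained strong convergence for short range
nonlinear equations by pairing the transformed solution with its own
value at a large time. For related uses of the pseudo-conformal method
see \cite{HO} and, in the long range case, \cite{KM} and the work of
Georgiev and Ozawa described there. What we add is the test vector
\eqref{test}, which carries the Dollard phase and damps all collisions
at once. We are not aware of an earlier proof of $N$-body Coulomb
completeness along these lines.

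\section{The asymptotic dynamics}

\subsection{The group and the interpolation formula}

We fix a scattering channel and take $t\to+\infty$; the case
$t\to-\infty$ is identical. Let $U(t)=e^{-iHt}$ be a strongly
continuous unitary group in $\Hs$, let $J:\Hs^\infty\to\Hs$ be an
isometry, and let $U_D(t)$ be any family of unitary operators in the
scattering space $\Hs^\infty$. The two assumptions of \cite{MS} are
the existence of the M{\o}ller operator,
\begin{equation}\label{moller}
\Omega=\slim_{t\to\infty}\Omega_t,\qquad
\Omega_t\equiv U(-t)\,J\,U_D(t),
\end{equation}
which is then an isometry, and the stability of its range,
\begin{equation}\label{stab}
U(s)\Ran\Omega=\Ran\Omega,\qquad\forall s\in\R.
\end{equation}
We put $R_t(s)\equiv U_D(t)^{-1}U_D(t+s)$ and
$U_{as}(s)\equiv\Omega^*U(s)\,\Omega$.

\begin{Proposition}\label{main}
Assume eq.\,\eqref{moller}.

\noindent i) If eq.\,\eqref{stab} holds, $U_{as}(s)=e^{-iH_{as}s}$ is
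a strongly continuous unitary group, $R_t(s)\to U_{as}(s)$ strongly,
and
\begin{equation}\label{inter}
U(s)\,\Omega=\Omega\,U_{as}(s),\qquad
\slim_{t\to\infty}\,\big(U_D(t+s)-U_D(t)\,U_{as}(s)\big)=0.
\end{equation}
Either of these two relations determines $U_{as}(s)$ uniquely.

\noindent ii) In any case $R_t(s)\to U_{as}(s)$ weakly. Each of the
following properties, required for all $s$, is equivalent to
eq.\,\eqref{stab}: the limit is strong; $U_{as}(s)$ is isometric;
$U_{as}$ is a group; $U(s)\Omega=\Omega U_{as}(s)$.
\end{Proposition}

\Pf By definition, $\Omega_tR_t(s)=U(s)\Omega_{t+s}$. Since $\Omega_t$
is isometric, for all $\ph,\chi\in\Hs^\infty$
\begin{equation}\label{dist}
\|R_t(s)\ph-\chi\|=\|U(s)\Omega_{t+s}\ph-\Omega_t\chi\|
\ \xrightarrow[t\to\infty]{}\ \|U(s)\Omega\ph-\Omega\chi\| .
\end{equation}
i) Under eq.\,\eqref{stab}, $U_{as}$ is the restriction of the group
$U$ to $\Ran\Omega$, transported to $\Hs^\infty$ by the unitary map
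$\Omega:\Hs^\infty\to\Ran\Omega$. Hence it is a strongly continuous
unitary group, and the right hand side of eq.\,\eqref{dist} vanishes
exactly for $\chi=U_{as}(s)\ph$. The left hand side equals
$\|U_D(t+s)\ph-U_D(t)\chi\|$, so all the statements follow.

\noindent ii) One has
$(\chi,R_t(s)\ph)=(\Omega_t\chi,U(s)\Omega_{t+s}\ph)
\to(\chi,U_{as}(s)\ph)$.
By i), stability implies the four properties. Conversely, each of them
makes $U_{as}(s)$ isometric (a group of contractions consists of
isometries). Now $\|\Omega^*U(s)\Omega\ph\|=\|\ph\|$ means
$U(s)\Omega\ph\in\Ran\Omega$, and using both signs of $s$ one gets
eq.\,\eqref{stab}. \Qed

\subsection{S-matrix and Heisenberg variables}

Let $\Omega_\pm$, $U_\pm$ denote the above operators for
$t\to\pm\infty$, summed over the mutually orthogonal channels if there
are several. Eq.\,\eqref{inter} and its adjoint give, for
$S=\Omega_+^*\Omega_-$,
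\begin{equation}\label{smat}
S\,U_-(s)=\Omega_+^*\,U(s)\,\Omega_-=U_+(s)\,S .
\end{equation}
In each channel, for a bounded operator $A$ in $\Hs^\infty$, put
$A_{out}\equiv\Omega A\Omega^*$. Since $\Omega_t^*\Omega_t=\id$,
\begin{equation}\label{lsz}
\|(\Omega_tA\Omega_t^*-A_{out})\,\Omega\ph\|
\le\|A\|\,\|(\Omega-\Omega_t)\ph\|+\|(\Omega_t-\Omega)A\ph\|\to0 .
\end{equation}
Thus, on $\Ran\Omega$, $A_{out}$ is the strong limit of the LSZ
variables $\Omega_tA\Omega_t^*$. By eq.\,\eqref{inter}, one has
$U(-s)A_{out}U(s)=(U_{as}(-s)AU_{as}(s))_{out}$, and
$H=\Omega H_{as}\Omega^*$ on $D(H)\cap\Ran\Omega$. The same holds for
the $in$ variables.

\subsection{Adiabatic switching}

In the setting of \cite[Sect.\,4]{MS}, $\Hs^\infty=\Hs$ and one has
unitary families $U^\eps(g,t)$, $U_D^\eps(t)$, with $g$ the coupling
constant, and a unitary group $U_0(t)$. The assumptions are the
following, for $s,t\ge0$, all limits being strong:

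\noindent 1)
$U^\eps(g,t+s)=U^\eps(ge^{-\eps s},t)\,U^\eps(g,s)$, and
$U^\eps(g,s)\to U(s)$ as $\eps\to0$;

\noindent 2) $U_D^\eps(t)^{-1}U_0(t)$ has a unitary limit $B^\eps$ as
$t\to\infty$, so that $U_D^\eps(t)^{-1}U_D^\eps(t+s)$ converges to the
group $U_{as}^\eps(s)\equiv B^\eps U_0(s)B^{\eps*}$;

\noindent 3) the limits
$\Omega^\eps(s)\equiv\lim_{t\to\infty}
U^\eps(ge^{-\eps s},t)^{-1}U_D^\eps(t)$ exist and converge, as
$\eps\to0$, to an isometry $\Omega$ independent of $s$.

\begin{Proposition}
Under 1)--3) and eq.\,\eqref{stab}, $U^\eps_{as}(s)$ converges
strongly, for all $s\in\R$, to the strongly continuous unitary group
$U_{as}(s)=\Omega^*U(s)\Omega$, and $U(s)\Omega=\Omega U_{as}(s)$.
\end{Proposition}

\Pf For $s\ge0$, 1) gives
$U^\eps(ge^{-\eps s},t)^{-1}=U^\eps(g,s)\,U^\eps(g,t+s)^{-1}$.
Multiplying on the right by $U_D^\eps(t+s)$ and letting $t\to\infty$,
one gets $\Omega^\eps(s)\,U^\eps_{as}(s)=U^\eps(g,s)\,\Omega^\eps(0)$.
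Therefore eq.\,\eqref{dist} holds for $U_{as}^\eps(s)$, in the limit
$\eps\to0$, and one concludes as before. The limit being unitary, the
adjoints converge too, which covers $s<0$. \Qed

\noindent{\bf Remark 1.} Stability cannot be dropped from either
Proposition. In particular it does not follow from 1)--3), contrary to
what is indicated in \cite[Sect.\,4]{MS}. In $\ell^2(\mathbf N)$, the
cyclic permutations $C_N$ of the first $N$ basis vectors converge
strongly to the shift, whose range is $e_1^\perp$. Take
$U^\eps=U_0=U$ and, for $t\ge1$, $U_D(t)=U(t)C_{[t]}$ and
$U_D^\eps(t)=U(t)C_{[1/\eps]}$. Then $\Omega$ is the shift, and
eq.\,\eqref{stab} fails unless $e_1$ is an eigenvector of $H$.

\section{Repulsive Coulomb scattering}

For $n$ particles, in $L^2(\R^d)$ with $d=3n$, let
\begin{equation}
H=H_0+V(x),\qquad H_0=\frac{p^2}{2m},\qquad
V(x)=\kappa\sum_{i<j}\frac1{|x_i-x_j|},\qquad
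\kappa=\frac{e^2}{4\pi}>0 .
\end{equation}
By Kato's theorem \cite{Ka}, $V$ is $H_0$-bounded with relative bound
zero, so that $H$ is self-adjoint on $D(p^2)$. With
$U_0(t)=e^{-iH_0t}$, Dollard's reference dynamics is, for $|t|\ge1$,
\begin{equation}\label{dollard}
U_D(t)=U_0(t)\,\exp\big(-i\sign t\,\ln|t|\;V(p/m)\big).
\end{equation}

\subsection{M{\o}ller operators and asymptotic completeness}

\begin{Proposition}\label{coul}
1) The limits $\Omega_\pm=\slim_{t\to\pm\infty}U(-t)\,U_D(t)$ exist
and are unitary.

\noindent 2) $U_\pm(s)=U_0(s)$, so that
$U(s)\Omega_\pm=\Omega_\pm U_0(s)$.

\noindent 3) For $n\ge2$, the internal Hamiltonian
$H'=H-(\sum_ip_i)^2/2nm$ has no eigenvalue.
\end{Proposition}

By rescaling $x$ and $\kappa$ we may assume $m=1$. Complex conjugation
of wave functions turns $U(t)$, $U_D(t)$ into $U(-t)$, $U_D(-t)$, so
it is enough to consider $t\ge1$. The potential is smooth outside the
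collision set $Z=\cup_{i<j}\{x_i=x_j\}$, and there
\begin{equation}\label{prop}
V\ge0,\qquad V(tx)=V(x)/t,\qquad|\nabla V|\le C\,V^2 .
\end{equation}

We pass to the velocity variable $x/t$ by means of the unitary
operators
\[
(T_tu)(x)\equiv(it)^{-d/2}\,e^{ix^2/2t}\,u(x/t).
\]
Let $\psi$ belong to the dense domain
$\Sigma\equiv D(p^2)\cap D(x^2)$, and put $u_t\equiv T_t^*U(t)\psi$.
By the chain rule and the homogeneity of $V$,
\begin{equation}\label{eq}
i\,\dot u_t=t^{-1}h_t\,u_t,\qquad h_t\equiv-\frac{\Delta}{2t}+V .
\end{equation}
Here $u_t$ is continuous in the graph norm of $p^2$ and continuously
differentiable in $L^2$. This standard regularity property is proved
in the Appendix.

\begin{Lemma}
For $\psi\in\Sigma$ there is $E<\infty$ such that, for all $t\ge1$,
\begin{equation}\label{energy}
\frac{\|\nabla u_t\|^2}{2t}+(u_t,Vu_t)
+\int_1^t\|\nabla u_r\|^2\,\frac{dr}{2r^2}=E .
\end{equation}
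\end{Lemma}

\Pf The first two terms add up to $(u_t,h_tu_t)$. Its increment
between $t$ and $r$ is
\[
(u_r,(h_r-h_t)u_t)+(u_r-u_t,h_tu_t)+(h_ru_r,u_r-u_t).
\]
Its derivative is therefore
$-\|\nabla u_t\|^2/2t^2+2\,\mathrm{Re}\,(\dot u_t,h_tu_t)$, and the
last term vanishes by eq.\,\eqref{eq}. \Qed

Since the forces are repulsive, {\em each of the three terms in
eq.\,\eqref{energy} is nonnegative, and hence bounded by $E$}.

\medskip
\noindent{\bf Proof} (of Proposition \ref{coul}). For $f\in L^2$ put
\[
f_t\equiv e^{-iV\ln t}f,\qquad W_tf\equiv U(-t)\,T_t\,f_t .
\]
The operators $W_t$ are unitary, and $(\psi,W_tf)=(u_t,f_t)$. If
$Vf\in L^2$ then $i\dot f_t=Vf_t/t$, so that the potential drops out
of the derivative of $(u_t,f_t)$. If also $f_t\in D(|p|)$, one has,
for $\psi\in\Sigma$,
\begin{equation}\label{der}
\frac{d}{dt}\,(\psi,W_tf)=\frac{i}{2t^2}\,(\nabla u_t,\nabla f_t).
\end{equation}

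\noindent a) {\em Existence.} This is Cook's argument. For $f$ in the
dense set $C_0^\infty(\R^d\setminus Z)$ one has
$\|\Delta f_t\|\le C_f(1+\ln t)^2$. After an integration by parts, the
right hand side of eq.\,\eqref{der} is bounded by
$C_f\|\psi\|(1+\ln t)^2/2t^2$, which is integrable. As $\Sigma$ is
dense, $W_tf$ is Cauchy in norm. Hence $W_t$ converges strongly to an
isometry $W$.

Let $F$ be the unitary Fourier transformation. Expanding the square in
the free kernel $(2\pi it)^{-d/2}e^{i(x-y)^2/2t}$ gives
$U_0(t)F^{-1}=T_t\,e^{-i\Delta/2t}$. For the same $f$, then,
\[
\|U(-t)U_D(t)F^{-1}f-W_tf\|=\|(e^{-i\Delta/2t}-\id)f_t\|
\le\|\Delta f_t\|/2t\to0 .
\]
Thus $\Omega_+$ exists and equals $WF$.

\smallskip
\noindent b) {\em Completeness.} Let $\psi\in\Sigma$, $\|\psi\|=1$.
Given $\delta>0$ and $s\ge1$, we test $\psi$ against the vector $Wf$,
with
\begin{equation}\label{test}
f\equiv e^{-(\delta-i\ln s)V}\,u_s,\qquad\mbox{i.e.}\qquad
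f_t=e^{-(\delta+i\ln(t/s))V}\,u_s .
\end{equation}
Clearly $\|f\|\le1$ and $Vf\in L^2$. Since $e^{-\delta V}\ge1-\delta V$,
eq.\,\eqref{energy} gives
\begin{equation}\label{start}
(\psi,W_sf)=(u_s,e^{-\delta V}u_s)\ge1-\delta E .
\end{equation}
For $t\ge s$, the function $e^{-(\delta+i\ln(t/s))V}$, set equal to
zero on $Z$, is continuous and bounded by $1$. Outside $Z$ its
gradient is bounded by $C_\delta(1+\ln(t/s))$, because
$|\nabla V|\,e^{-\delta V}\le CV^2e^{-\delta V}$ is bounded. It is
therefore Lipschitz, $Z$ having codimension $3$. Hence
$f_t\in D(|p|)$ and
\[
\|\nabla f_t\|\le\|\nabla u_s\|+C_\delta\,(1+\ln(t/s)).
\]
Using $\int_1^\infty(1+\ln r)^2r^{-2}dr=5$ and eq.\,\eqref{energy},
\[
\int_s^\infty\|\nabla f_t\|^2\,\frac{dt}{2t^2}
\le\frac{\|\nabla u_s\|^2+5C_\delta^2}{s}
\le2E+5C_\delta^2\equiv K_\delta ,
\]
a bound {\em independent of $s$}. We now integrate eq.\,\eqref{der}
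from $s$ to $\infty$. The Schwarz inequality and eq.\,\eqref{start}
yield
\[
\|W^*\psi\|\ge|(\psi,Wf)|\ge1-\delta E-
\Big(K_\delta\int_s^\infty\|\nabla u_t\|^2\,\frac{dt}{2t^2}\Big)^{1/2}.
\]
By eq.\,\eqref{energy}, the last integral is the tail of a convergent
one. Letting $s\to\infty$ and then $\delta\to0$, we get
$\|W^*\psi\|\ge\|\psi\|$, that is, $\psi\in\Ran W$. The range of $W$
is closed and contains $\Sigma$, so $W$ is unitary. This proves 1).

\smallskip
\noindent c) {\em Consequences.} By dominated convergence in momentum
space,
\[
U_D(t)^{-1}U_D(t+s)=U_0(s)\,e^{-iV(p)\ln(1+s/t)}\to U_0(s)
\]
strongly, and 2) follows from Proposition \ref{main}. Like $U(t)$ and
$U_D(t)$, $\Omega_+$ commutes with the space translations. By 1) and
2), $H'$ is then unitarily equivalent to multiplication by
$p^2/2-(\sum_ip_i)^2/2n$. For $n\ge2$ this polynomial is not constant,
so its level sets have measure zero. This proves 3). \Qed

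\noindent{\bf Remark 2.} The sign of the potential is essential in
eq.\,\eqref{energy}. The argument gives no information on systems with
attractive forces, which are covered by \cite{De} but are not part of
the Coulomb model of \cite{MS}.

\subsection{Asymptotic fields}

Let $\Hs=\oplus_n\Hs^n$ be the Bose or Fermi Fock space, with
canonical field $\Psi$, and let $U(t)$, $U_0(t)$, $U_D(t)$ be the
direct sums of the above operators. These commute with permutations,
and so do the $n$-particle M{\o}ller operators and their inverses.
Hence statements 1) and 2) of Proposition \ref{coul} hold in each
$\Hs^n$, and therefore in $\Hs$. With $\Omega_t=U(-t)U_D(t)$, put
$\Psi_{LSZ}(f,t)\equiv\Omega_t\Psi(f)\Omega_t^*$, for
$f\in L^2(\R^3)$.

\begin{Proposition}
1) For $t\to\pm\infty$, $\Psi_{LSZ}(f,t)$ and its adjoint converge
strongly, on each $\Hs^n$, to the canonical fields
$\Psi_{out/in}(f)\equiv\Omega_\pm\Psi(f)\Omega_\pm^*$ and their
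adjoints.

\noindent 2) These are free fields, covariant under space and time
translations:
\[
U(-t)\Psi_{out/in}(p)U(t)=e^{-ip^2t/2m}\,\Psi_{out/in}(p),\qquad
H=H_0(\Psi_{out/in},\Psi_{out/in}^*).
\]
3) $S_H\equiv\Omega_+\Omega_-^*$ is unitary, commutes with $U(t)$ and
satisfies $S_H\Psi_{in}=\Psi_{out}S_H$. The operator
$S=\Omega_+^*\Omega_-$ is unitary and commutes with $U_0(t)$.
\end{Proposition}

\Pf The operators $\Psi(f)$, $\Psi(f)^*$ are bounded on each $\Hs^n$,
$\Omega_t$ preserves $\Hs^n$, and $\Ran\Omega_\pm=\Hs$. Hence 1) is
eq.\,\eqref{lsz}. Statements 2) and 3) follow by conjugating the
relations for the free field with the unitary operators $\Omega_\pm$,
which commute with the space translations and satisfy
$H=\Omega_\pm H_0\Omega_\pm^*$. \Qed

\noindent{\bf Remark 3.} In momentum space, $\Psi(p)$ fixes one
argument of the wave function, and $U_D(t)$ multiplies by a phase.
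Taking the quotient of the phases for $n-1$ and $n$ particles gives
the explicit LSZ formula
\[
\Psi_{LSZ}(p,t)=\exp\Big(\frac{ip^2t}{2m}
+i\kappa m\sign t\,\ln|t|\int d^3q\,\frac{\rho_t(q)}{|p-q|}\Big)\,
\Psi_t(p),
\]
where $\Psi_t$ is the Heisenberg field and
$\rho_t(q)=\Psi_t^*(q)\Psi_t(q)$. This is eq.\,(5.10) of \cite{MS},
except for the sign of the logarithmic term, which is fixed by
eq.\,\eqref{dollard}.

\appendix
\section{Regularity of the transformed solution}

The invariance of $\Sigma$ under $U(t)$ is classical \cite{Hu,RS}. For
completeness we prove it, together with eq.\,\eqref{eq}. We take $m=1$
and give $\Sigma$ the norm $\|\ph\|+\|\Delta\ph\|+\|x^2\ph\|$.

For $\eta>0$, the function $g=x^2/(1+\eta x^2)$ is bounded together
with its derivatives. It satisfies $|\nabla g|^2\le4g$ and
$|\Delta g|\le2d+8$. For $\ph\in D(p^2)$, integration by parts gives
\begin{equation}\label{parts}
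\int g\,|\nabla\ph|^2
=-\mathrm{Re}\,(g\ph,\Delta\ph)+\tfrac12(\ph,(\Delta g)\ph)
\le\|g\ph\|\,\|\Delta\ph\|+(d+4)\|\ph\|^2 .
\end{equation}
Letting $\eta\to0$, one sees that $x\cdot\nabla$ is bounded from
$\Sigma$ to $L^2$.

For $\psi\in\Sigma$, $\psi_t\equiv U(t)\psi$ is bounded and continuous
in the graph norm of $H$, which is equivalent to that of $p^2$. By
eq.\,\eqref{parts},
\[
\Big\|\frac d{dt}\,U(-t)\,g\psi_t\Big\|
=\|(\nabla g\cdot\nabla+\tfrac12\Delta g)\,\psi_t\|
\le C_\psi\,(1+\|g\psi_t\|),
\]
with $C_\psi$ independent of $\eta$ and $t$. By Gronwall's inequality,
$U(-t)g\psi_t$ is bounded and Lipschitz on compact time intervals,
uniformly in $\eta$. For $\eta\to0$ it follows that
$x^2\psi_t\in L^2$ and that $U(-t)x^2\psi_t$ is locally Lipschitz.
Thus $\psi_t$ is continuous in $\Sigma$.

Finally, $(T_t^*\ph)(y)=(it)^{d/2}e^{-ity^2/2}\ph(ty)$. By the Leibniz
rule and the bound on $x\cdot\nabla$, the operators $T_t^*$ are
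bounded in $\Sigma$, locally uniformly in $t>0$. For
$\ph\in C_0^\infty(\R^d)$, $T_t^*\ph$ is continuous in $\Sigma$ and
\[
i\frac d{dt}\,T_t^*\ph
=\tfrac12\,T_t^*\big((p-x/t)^2-p^2\big)\ph\qquad\mbox{in } L^2 .
\]
Both properties extend to $\ph\in\Sigma$ by density. Hence
$u_t=T_t^*\psi_t$ is continuous in $\Sigma$ and continuously
differentiable in $L^2$, with
\[
i\dot u_t=T_t^*\big(\tfrac12(p-x/t)^2+V\big)T_t\,u_t .
\]
Since $T_t^*(p-x/t)T_t=p/t$ and $T_t^*VT_t=V/t$, this is
eq.\,\eqref{eq}.

\begin{thebibliography}{99}

\bibitem{MS} G. Morchio and F. Strocchi, Dynamics of Dollard
asymptotic variables. Asymptotic fields in Coulomb scattering,
arXiv:1410.5612.

\bibitem{Do1} J. D. Dollard, J. Math. Phys. {\bf 5}, 729 (1964).

\bibitem{Do2} J. D. Dollard, Rocky Mountain J. Math. {\bf 1}, 5 (1971).

\bibitem{PU} K. Prabhu and S. Upadhyay, Infrared finite scattering
theory: Non-relativistic Coulomb scattering, arXiv:2611.29691.

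\bibitem{DG} J. Derezi\'nski and C. G\'erard, {\em Scattering Theory
of Classical and Quantum $N$-Particle Systems}, Springer, 1997.

\bibitem{De} J. Derezi\'nski, Ann. of Math. {\bf 138}, 427 (1993).

\bibitem{SS} I. M. Sigal and A. Soffer, J. Amer. Math. Soc. {\bf 7},
307 (1994).

\bibitem{HS} W. Hunziker and I. M. Sigal, Rev. Math. Phys. {\bf 12},
1033 (2000).

\bibitem{La} R. Lavine, J. Math. Phys. {\bf 14}, 376 (1973).

\bibitem{Ya} D. R. Yafaev, Theor. Math. Phys. {\bf 45}, 992 (1980).

\bibitem{DG2} J. Derezi\'nski and C. G\'erard, J. Math. Phys.
{\bf 38}, 3925 (1997).

\bibitem{GV} J. Ginibre and G. Velo, J. Funct. Anal. {\bf 32}, 33
(1979).

\bibitem{IR} R. Illner and G. Rein, Math. Methods Appl. Sci. {\bf 19},
1409 (1996).

\bibitem{Pe} B. Perthame, Comm. Partial Differential Equations
{\bf 21}, 659 (1996).

\bibitem{TY} Y. Tsutsumi and K. Yajima, Bull. Amer. Math. Soc.
{\bf 11}, 186 (1984).

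\bibitem{HO} N. Hayashi and T. Ozawa, Ann. Inst. H. Poincar\'e Phys.
Th\'eor. {\bf 48}, 17 (1988).

\bibitem{KM} M. Kawamoto and H. Mizutani, Large-data modified wave
operators for the defocusing nonlinear Schr\"odinger equation in one
space dimension with subcritical long-range nonlinearity,
arXiv:2609.12518.

\bibitem{Ka} T. Kato, Trans. Amer. Math. Soc. {\bf 70}, 195 (1951).

\bibitem{Hu} W. Hunziker, J. Math. Phys. {\bf 7}, 300 (1966).

\bibitem{RS} C. Radin and B. Simon, J. Differential Equations
{\bf 29}, 289 (1978).

\end{thebibliography}
\end{document}
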